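# Stabilization of Kerr-cat qubits without refrigerator-induced phase flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum circuit refrigerator (QCR) can return a Kerr-cat qubit to its qubit subspace after leakage caused by pure dephasing. In existing proposals it also induces phase flips, at a rate proportional to its cooling power. We theoretically show that this trade-off disappears when the tunnel junction is connected across the loop inductor of a symmetric SQUID. Photon-number parity is then conserved to all orders in tunneling, for any bias, temperature and density of states, while the QCR absorbs photon pairs at a voltage-tunable rate. For the resulting master equation we prove a leakage bound that is uniform in the cat size and the Kerr nonlinearity. We also prove that the bit-flip time grows exponentially with the photon number. With a circuit asymmetry of 1%, the estimated ratio of phase-flip rate to cooling rate is more than two orders of magnitude below that of the best earlier QCR.

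## INTRODUCTION

A Kerr parametric oscillator (KPO) stores a qubit in two coherent states of opposite phase [1,2]. Bit flips of this Kerr-cat qubit are rare, so the cost of error correction is set mainly by phase flips [3]. Pure dephasing, however, drives the oscillator out of the qubit subspace, and the leaked population must be cooled back.

Masuda *et al.* [4] proposed to do this with a QCR, which removes energy by photon-assisted electron tunneling [5,6]. Their superconductor–insulator–normal-metal–insulator–superconductor (SINIS) device absorbs single photons. For a cat of amplitude $\alpha$, it induces phase flips about $\alpha^2$ times faster than it cools. The best subsequent proposal known to us uses a superconducting island (SISIS) [7]. Its sharp gap edge favors two-photon absorption, an effect observed earlier in a high-impedance resonator [8]. Subgap tunneling still absorbs single photons, and Ref. [7] concludes that a trade-off between cooling and phase flips remains.

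Other cooling methods use frequency-selective loss [9,10] or two-photon loss through an auxiliary mode [11–14]. We borrow the idea of protection by circuit symmetry from Marquet *et al.* [14], who damp the differential mode of a symmetric junction ring while sparing its common mode. Cailleaux and Campagne-Ibarcq [15] derived two-photon loss, gain and dephasing for a cat qubit coupled to a general equilibrium impedance. Our master equation has the same form as theirs, with the nonequilibrium noise of a biased junction as its source.

Here we apply this symmetry to the QCR and show that it removes the induced phase flips exactly. We then bound leakage and bit flips without expanding in the noise rates, whereas Refs. [4,7] study the long-time behavior numerically. Our proofs start from the Lyapunov function of Azouit *et al.* [16], to which we add a weighted operator inequality and a closed hierarchy of moments. Liang and Robin recently studied exponential bit-flip suppression mathematically for dissipative cat qubits [17]. We do not use their results or compare hypotheses with them, and we claim no priority for the case of zero Kerr nonlinearity.

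The circuit has two nodes. Each is connected to ground by a Josephson junction of energy $E_\Sigma/2$ and a capacitance $C/2$. An inductor $L_0$ joins the nodes and closes the flux-pumped SQUID loop. The QCR is one normal-metal–insulator–superconductor (NIS) junction in series with an ideal voltage source $V$, connected **between the two nodes**.

We write the node phases as $\varphi\pm\theta$. The common mode $\varphi=\varphi_z(a+a^\dagger)$ is the KPO, with frequency $\omega$ and photon number $n=a^\dagger a$. The pump frequency is $2\omega$. The qubit subspace is spanned by the cat states $|C_\pm\rangle\propto|\alpha\rangle\pm|-\alpha\rangle$, with $\alpha>0$, and $\Pi$ denotes its projector. A phase flip exchanges $|C_+\rangle$ and $|C_-\rangle$, and a bit flip reverses the sign of $\langle a\rangle$.

## RESULTS

### Absence of QCR-induced phase flips

The Hamiltonian is (see "Circuit Hamiltonian" in Methods)

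$$H_{\rm tot}=\frac{Q^2}{2C}-E_\Sigma\cos\theta\cos\varphi+H_{\rm env}(t),\tag{1}$$

$$H_{\rm env}=\frac{Q_\theta^2}{2C_b}+\frac{\hbar^2[\theta-\theta_{\rm ex}(t)]^2}{2e^2L_0}+H_{\rm QP}+\sum_{kl\sigma}\big(T_{lk}d^\dagger_{l\sigma}c_{k\sigma}e^{-i\theta}+{\rm h.c.}\big).\tag{2}$$

Here $Q$ and $Q_\theta$ are the charges conjugate to the two modes, $C_b$ is the differential-mode capacitance, and $\theta_{\rm ex}$ is the applied flux in units of $\hbar/e$. The operators $c$ and $d$ annihilate quasiparticles in the two electrodes, whose Hamiltonian $H_{\rm QP}$ includes the bias.

The parity $P=(-1)^n$ sends $(\varphi,Q)$ to $(-\varphi,-Q)$. The first two terms of Eq. (1) are even in these variables, and $H_{\rm env}$ does not contain them. Therefore

$$[P,H_{\rm tot}(t)]=0.\tag{3}$$

The full propagator commutes with $P$, and so does every Kraus operator of the reduced evolution. Since $|C_\pm\rangle$ have opposite parities, **the probability of a QCR-induced phase flip is zero at all times**. This includes flips through excited states.

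No rotating-wave, Born or Markov approximation has been made. Equation (3) holds for any $H_{\rm env}$ that does not act on the common mode. It therefore survives subgap states, hot electrons, Andreev reflection, bias noise and abrupt switching.

### Master equation and rates of QCR-induced transitions

Let $R_T$ be the tunnel resistance, $n_s$ the superconducting density of states, and $f$ the Fermi function at electron temperature $T_e$. Define

$$F(E)=\frac{1}{e^2R_T}\int d\varepsilon\,n_s(\varepsilon)f(\varepsilon-E)[1-f(\varepsilon)],\qquad W_j=\sum_\pm F(\pm eV+j\hbar\omega).\tag{4}$$

To second order in the coupling between the KPO and the loop, and at zero detuning, we obtain (see "Derivation of master equation" in Methods)

$$\dot\rho=\frac{i\chi}{2}[L^\dagger L,\rho]+\kappa_2\mathcal D[L]\rho+\kappa_+\mathcal D[L^\dagger]\rho+\gamma\mathcal D[n]\rho+\kappa\mathcal D[a]\rho,\qquad L=a^2-\alpha^2.\tag{5}$$

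Here $\mathcal D[J]\rho=J\rho J^\dagger-\{J^\dagger J,\rho\}/2$, $\chi$ is the dressed Kerr nonlinearity, and $\kappa$ is the intrinsic loss rate. The dephasing rate is $\gamma=2\gamma_p+\gamma_Q$, where $\gamma_p$ is the intrinsic rate in the convention of Ref. [4]. The QCR contributes

$$\kappa_2=\epsilon_2^2W_2,\qquad\kappa_+=\epsilon_2^2W_{-2},\qquad\gamma_Q=4\epsilon_0^2W_0,\qquad\epsilon_j=\frac{\pi\omega|M(j\omega)|\tan\theta_0}{2R_K}.\tag{6}$$

In these expressions $R_K=h/e^2$, $\theta_0$ is the static value of $\theta$, and $M(\Omega)$ is the transfer inductance of Eq. (13).

For a superconducting gap $\Delta$, the bias $eV=\Delta-2\hbar\omega$ places pair absorption at the gap edge. Elastic tunneling and pair emission remain below it, so that $\kappa_2\gg\gamma_Q,\kappa_+$.

### Cooling performance

Let $P_{\rm leak}=\langle1-\Pi\rangle$, and let an overbar denote the average over $0\le t\le\tau$. Define

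$$\Lambda=2\kappa_2-4\gamma-82\kappa_+,\qquad S=\Big(5\gamma+\frac\kappa2\Big)\alpha^4+\kappa_+(26\alpha^4+32\alpha^2+52).$$

If $\Lambda>0$, every solution of Eq. (5) with finite photon-number moments satisfies

$$\boxed{\ \overline{P_{\rm leak}}\le\frac{S+\langle L^\dagger L\rangle_{t=0}/\tau}{\Lambda(\alpha^4-\alpha^2+2)}\ }\tag{7}$$

for all $\alpha$, $\chi$ and $\tau$ (see "Proof of the leakage bound" in Methods). The transient term vanishes if the initial state is in the qubit subspace. Taking $\tau\to\infty$ gives the same bound for stationary states.

As an estimate, linearizing Eq. (5) around $\pm\alpha$ for large $\alpha$ gives the cooling rate $\Gamma_{\rm cool}\simeq4\alpha^2\kappa_2$ and the stationary leakage $(\gamma+4\kappa_+)/(4\kappa_2)$. Equation (7) reproduces these terms to within a factor of about ten.

Lowering $R_T$ thus suppresses the leakage caused by intrinsic dephasing, down to a floor set by $W_0/W_2$ and $W_{-2}/W_2$. Meanwhile the parity obeys $d\langle P\rangle/dt=-2\kappa\langle nP\rangle$, which contains only the intrinsic loss rate.

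### Noise bias is preserved at long times

Reference [4] defines the bit-flip rate as the initial rate of transfer between the states $(|C_+\rangle\pm|C_-\rangle)/\sqrt2$. The operators $L$ and $L^\dagger$ have no matrix element between them. That of $n$ is $\alpha^2(\tanh\alpha^2-\coth\alpha^2)/2$. By this definition, the QCR contributes only $\gamma_Q\alpha^4/\sinh^2(2\alpha^2)$.

An initial rate misses flips that proceed through excited states, and these can dominate in a Kerr-cat qubit [9,13]. The following result includes them. Define

$$\kappa'=\kappa_2-\kappa_+,\qquad g=\kappa'-i\chi,\qquad G=4|g|+16\gamma+\kappa+188\kappa_+,\qquad s_0=\kappa'/G.$$

Suppose that $\kappa_2>5\gamma+\kappa+55\kappa_+$ and $\alpha\ge3/s_0$. Then, for every initial state in the qubit subspace and every $\tau$, Eq. (5) implies

$$\boxed{\ \big|\overline{\langle a\rangle}-\langle a\rangle_{t=0}\big|\le1+\kappa'\tau\,\alpha^4\,2^{-s_0\alpha^2}\ }\tag{8}$$

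(see "Proof of the bit-flip bound" in Methods). Since $s_0$ is independent of $\alpha$, the state $|\alpha\rangle$ keeps its mean amplitude for a time exponential in $\alpha^2$. This holds for any fixed ratio $\chi/\kappa_2$. The constants are crude, so Eq. (8) establishes the scaling within the model but gives no lifetime for small cats.

### Performance with an imperfect circuit

We take the parameters of Ref. [4]:

- Oscillator: $\omega/2\pi=7$ GHz, $E_C/h=10$ MHz with $E_C=e^2/2C$, and $\alpha=2$.
- Intrinsic noise: $\kappa/2\pi=1.6$ kHz and $\gamma_p/2\pi=0.8$ kHz.
- Junction: $\Delta=200\ \mu$eV, $T_e=100$ mK, and Dynes parameter $\gamma_D=10^{-4}$.

For the new circuit we choose $\theta_0=\pi/4$, $M(0)=150$ pH, $C_b\simeq0.65$ pF, $R_T=250\ \Omega$ and $eV=\Delta-2\hbar\omega$. Then $M(2\omega)\simeq4M(0)$. Evaluating Eq. (6) by hand (see "Tunneling rates and asymmetry" in Methods) gives

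$$\kappa_2\simeq2.0\times10^6\ {\rm s^{-1}},\qquad\gamma_Q\simeq1.3\times10^3\ {\rm s^{-1}},\qquad\kappa_+\simeq6\times10^2\ {\rm s^{-1}}.$$

With these coefficients, Eq. (7) guarantees a stationary qubit population above 0.97, and the linearized estimate is 0.998. For the same intrinsic noise, Ref. [4] reports about 0.93 at optimized bias, and about 0.83 when the induced phase-flip rate is held near $10^6\ {\rm s^{-1}}$.

Now let the junction energies be $E_\Sigma(1\pm d_J)/2$ and the capacitances be $C(1\pm d_C)/2$. To leading order, the induced phase-flip rate $\Gamma_{\rm pf}$ obeys

$$\frac{\Gamma_{\rm pf}}{\Gamma_{\rm cool}}\simeq\frac{d^2}{\varphi_z^2\tan^2\theta_0}\left|\frac{M(\omega)}{M(2\omega)}\right|^2\frac{W_1+W_{-1}}{W_2},\qquad d=\frac{d_J}{\cos^2\theta_0}-d_C.\tag{9}$$

A capacitively coupled QCR in its two-photon regime, with interaction parameter $\rho_c$ [4,7], instead gives

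$$\frac{\Gamma_{\rm pf}}{\Gamma_{\rm cool}}\simeq\frac1{\rho_c}\,\frac{W_1+W_{-1}}{W_2}.\tag{10}$$

The SISIS proposal reduces the spectral factor in Eq. (10). Our circuit reduces the prefactor, which vanishes at $d=0$.

| Refrigerator | $\Gamma_{\rm pf}/\Gamma_{\rm cool}$ at $\alpha=2$ |
|---|---|
| SINIS [4] | $\simeq4$ |
| SISIS [7], $\rho_c=0.01$, our estimate from Eq. (10) | $\gtrsim3\times10^{-2}$ |
| This work, $d=0.01$, estimate from Eq. (9) | $\simeq1\times10^{-4}$ |
| This work, symmetric circuit | exactly 0 |

At $d=0.01$ the induced rate is about $3\times10^3\ {\rm s^{-1}}$, less than a tenth of the intrinsic phase-flip rate $\kappa\alpha^2$.

## DISCUSSION

Connecting the QCR across the SQUID inductor replaces an energy filter by a selection rule. The cooling power can then be raised without adding phase flips, which removes the main drawback identified in Refs. [4,7].

Our statements have different ranges of validity. Equation (3) is exact for the symmetric circuit. Equations (5), (6), (9) and (10) are weak-coupling results. Equations (7) and (8) follow from Eq. (5) without further approximation. We have performed no simulations or experiments.

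The scheme compares with other cooling methods as follows.

(i) Frequency-selective single-photon loss [9] ideally leaves the qubit states untouched. However, it changes the parity whenever it removes an excitation created by dephasing. Pair absorption does not.

(ii) Two-photon loss through an auxiliary mode [11–14] also conserves parity in the ideal case, and we claim no advantage over it in that respect. The QCR needs neither an extra pump nor an exact resonance, and it is switched by a dc voltage.

(iii) A plain resistor across the inductor would also conserve parity. It would have $W_0/W_2\simeq k_BT_e/2\hbar\omega\simeq0.15$, compared with $2.6\times10^{-3}$ here, and would therefore dephase the KPO much more strongly.

The design also has costs. Our example needs a much lower tunnel resistance than Refs. [4,7], and the bias leads must not load the common mode. Injected quasiparticles must be kept away from the SQUID junctions, where they would cause errors outside our model [18]. Coupling the QCR to the loop through a transformer would isolate them while preserving Eq. (3). A quantitatively useful version of Eq. (8) for small cats remains open.

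## METHODS

### Circuit Hamiltonian

The two grounded capacitors have kinetic energy

$$\Big(\frac{\hbar}{2e}\Big)^2\frac C4\big[(\dot\varphi+\dot\theta)^2+(\dot\varphi-\dot\theta)^2\big]=\Big(\frac{\hbar}{2e}\Big)^2\frac C2\big(\dot\varphi^2+\dot\theta^2\big).$$

The Josephson energies add up to $-E_\Sigma\cos\theta\cos\varphi$. Every element between the nodes depends only on the flux difference $\hbar\theta/e$. In particular, a tunneling electron acquires the phase $\theta$. The capacitance $C_b$ is $C/4$ plus the capacitance between the nodes. A Legendre transformation gives Eqs. (1) and (2).

As in Ref. [4], we omit the offset charge of the KPO. Its effect scales as $e^{-\hbar\omega/E_C}$, which is $e^{-700}$ in our example.

### Derivation of master equation

Put $\theta=\theta_0+\delta\theta$ and $E_J=E_\Sigma\cos\theta_0$. Then $E_J\varphi_z^2=\hbar\omega/2$ and $\varphi_z^2=4E_C/\hbar\omega$. The leading coupling in Eq. (1) is

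$$H_{\rm int}=-\hbar\lambda\,\delta\theta\,(a+a^\dagger)^2,\qquad\lambda=\frac\omega4\tan\theta_0.\tag{11}$$

The driven part of $\delta\theta$ supplies the pump $\hbar(\beta a^{\dagger2}+\beta^*a^2)$, and the fluctuating part acts as a reservoir.

The loop impedance is much smaller than $R_K$, so $\delta\theta\ll1$. The junction then acts as a linear admittance $Y(\Omega)$ with a noise current $\delta I$. To lowest order in tunneling, the unsymmetrized noise spectrum is [19]

$$\int dt\,e^{i\Omega t}\langle\delta I(t)\delta I(0)\rangle=e^2\sum_\pm F(\pm eV+\hbar\Omega).\tag{12}$$

Current conservation for the differential mode gives

$$\delta\theta(\Omega)=-\frac e\hbar M(\Omega)\delta I(\Omega),\qquad M(\Omega)=\Big[\frac1{L_0}+\frac{e^2E_J}{\hbar^2}-\Omega^2C_b-i\Omega Y(\Omega)\Big]^{-1}.\tag{13}$$

The spectrum of $\delta\theta$ is therefore $S_\theta(j\omega)=(e^2/\hbar)^2|M(j\omega)|^2W_j$.

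In the rotating frame, Eq. (11) couples $\delta\theta$ to $a^2e^{-2i\omega t}$, $a^{\dagger2}e^{2i\omega t}$ and $2n$. We make the Born–Markov approximation and drop cross terms oscillating at multiples of $2\omega$. We also take $S_\theta$ to be constant over the level spacing of the pumped KPO. The three operators then give dissipators with rates $\lambda^2S_\theta(2\omega)$, $\lambda^2S_\theta(-2\omega)$ and $4\lambda^2S_\theta(0)$, which is Eq. (6). The reactive response shifts the frequency and the Kerr coefficient. We absorb these shifts into $\omega$ and $\chi$; in our example, $\chi/2\pi\simeq18$ MHz.

For any operator $J$,

$$\mathcal D[J+\alpha^2]\rho=\mathcal D[J]\rho+\frac{\alpha^2}2[J-J^\dagger,\rho].$$

Applying this to $J=L$ and $J=L^\dagger$ adds $i\hbar\kappa'\alpha^2(a^2-a^{\dagger2})/2$ to the Hamiltonian. For the pump $\beta=\alpha^2(\chi+i\kappa')/2$, the total Hamiltonian is $-\hbar\chi L^\dagger L/2$ up to a constant. This gives Eq. (5).

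In our example the loop mode lies at 16.2 GHz, about 2.2 GHz above the pump. This detuning and $k_BT_e/h=2.1$ GHz both far exceed the level spacing of about 0.1 GHz. The coupling matrix element to the loop mode, about 0.3 GHz, is also small compared with the detuning. We estimate that the frequency dependence of $S_\theta$ changes $\kappa_2$ by about 10%. The driven amplitude of $\theta$ is about 0.03, so neglected pump-assisted terms add dephasing of order $10^{-3}\kappa_2$. This is comparable to $\gamma_Q$ but smaller than $2\gamma_p$. By Eq. (3), none of these corrections changes the parity.

### Moment equations

We consider initial states with finite photon-number moments, which include all qubit states. For $\kappa'>0$ the moments remain finite, because the leading term of $d\langle n^j\rangle/dt$ is $-2j\kappa'\langle n^{j+1}\rangle$. Write $\|O\|=\langle O^\dagger O\rangle^{1/2}$, so that $|\langle O\rangle|\le\|O\|$.

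Let $B$ be a polynomial in $a$, with derivatives $B'$ and $B''$. Then

$$K_B\equiv[B,L^\dagger]=2a^\dagger B'+B'',\qquad[L,K_B]=4aB',\qquad[B,n]=aB'.$$

The adjoint generator $\mathcal G$ of Eq. (5) therefore acts as

$$\mathcal GB=-\frac g2K_BL+\frac{4\kappa_+-\gamma-\kappa}{2}\,aB'-\frac\gamma2a^2B''.\tag{14}$$

For the product $B^\dagger B$, each jump operator $J$ adds its rate times $[B,J]^\dagger[B,J]$ to the Leibniz rule. Since $B$ commutes with $L$ and $a$,

$$\frac{d}{dt}\|B\|^2=2\,{\rm Re}\langle B^\dagger\mathcal GB\rangle+\kappa_+\|K_B\|^2+\gamma\|aB'\|^2.\tag{15}$$

Define

$$v_k=\|L^k\|^2,\qquad x_k=\langle L^{\dagger k}(2n+1)L^k\rangle,\qquad w_{i,j}=\langle L^{\dagger i}a^2L^j\rangle.$$

Each of $v_k$, $\|aL^k\|^2$ and $\|a^\dagger L^k\|^2$ is at most $x_k$. The Cauchy–Schwarz inequality and $a^{\dagger2}=L^\dagger+\alpha^2$ give

$$|w_{i,j}|\le\sqrt{x_ix_j},\qquad\|a^2L^j\|^2=w_{j+1,j}+\alpha^2w_{j,j}.\tag{16}$$

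For $B=L^k$ we have

$$aB'=2ka^2L^{k-1},\qquad a^2B''=(4k^2-2k)a^2L^{k-1}+4k(k-1)\alpha^2a^2L^{k-2},$$

$$K_k\equiv K_{L^k}=2k(2n+1)L^{k-1}+4k(k-1)a^2L^{k-2}.$$

On substitution into Eq. (15), the terms proportional to $\gamma w_{k,k-1}$ cancel, leaving

$$\begin{aligned}\dot v_k={}&-2k\kappa'x_k+{\rm Re}\big\{[2k(4\kappa_+-\kappa)-4k(k-1)g]\,w_{k,k-1}\big\}\\&+4\gamma\alpha^2\,{\rm Re}\big[k^2w_{k-1,k-1}-k(k-1)w_{k,k-2}\big]+\kappa_+\|K_k\|^2.\end{aligned}\tag{17}$$

Finally, $\langle n\rangle(\langle n\rangle-1)\le\|a^2\|^2$ and $\|a^2\|\le\alpha^2+\sqrt{v_1}$ imply

$$\langle n\rangle\le\alpha^2+1+\sqrt{v_1}.\tag{18}$$

### Proof of the leakage bound

We first prove the operator inequality

$$L^\dagger(2n+1)L\ge c\,(1-\Pi),\qquad c=\alpha^4-\alpha^2+2.\tag{19}$$

Put $q=2n+1$ and $R=q^{1/2}L$. Positivity of $(a-a^\dagger)^\dagger(a-a^\dagger)$ gives $a^2+a^{\dagger2}\le q$. Since $a^2a^{\dagger2}=(q+1)(q+3)/4$,

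$$RR^\dagger\ge q\Big[\frac{(q+1)(q+3)}4-\alpha^2q+\alpha^4\Big]=c+(q-1)\Big[\Big(\alpha^2-\frac{q+1}2\Big)^2+\frac{3q+7}4\Big]\ge c.$$

By the polar decomposition, $R^\dagger R$ restricted to $(\ker R)^\perp$ is unitarily equivalent to $RR^\dagger$. Moreover, $\ker R=\ker L$ is the qubit subspace. This proves Eq. (19). The constant is asymptotically optimal, because $\langle0|RR^\dagger|0\rangle=\alpha^4+2$.

Now take $k=1$ in Eq. (17) and put $\ell={\rm Re}\langle L\rangle$. The Kerr coefficient drops out. Using $K_1^2=16a^{\dagger2}a^2+32n+4$, we find

$$\dot v_1=-2\kappa'x_1+4\gamma(\alpha^4+\alpha^2\ell)-2\kappa(v_1+\alpha^2\ell)+\kappa_+\big(24v_1+40\alpha^2\ell+16\alpha^4+32\langle n\rangle+4\big).$$

We have $\alpha^2|\ell|\le\alpha^2\sqrt{v_1}\le\alpha^4/4+v_1$. Equation (18) gives $\langle n\rangle\le\alpha^2+(3+v_1)/2$. Hence

$$\dot v_1\le-2\kappa'x_1+(4\gamma+80\kappa_+)v_1+S\le-\Lambda x_1+S.$$

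Integrating and using $v_1(\tau)\ge0$ gives

$$\overline{x_1}\le\frac{S+v_1(0)/\tau}{\Lambda}.\tag{20}$$

Equation (19) states that $cP_{\rm leak}\le x_1$, and Eq. (7) follows.

### Proof of the bit-flip bound

We show that the normalized moments $\xi_k=(\overline{x_k})^{1/2}/\alpha^{2k}$ decrease geometrically. We then construct a polynomial in $a$ that distinguishes the two wells and whose time derivative involves only high moments.

*First moments.* The hypotheses give $s_0\le1/4$ and hence $\alpha\ge12$. They also give $\Lambda>6\gamma+2\kappa+28\kappa_+\ge S/\alpha^4$. Since $v_k(0)=0$ for $k\ge1$, Eqs. (20) and (18) imply, for every $\tau$,

$$\xi_1\le1,\qquad\xi_0\le\sqrt{4\alpha^2+3}\le3\alpha.\tag{21}$$

*Higher moments.* Let $m=\lfloor s_0\alpha^2\rfloor$, which is at least 36. We claim that

$$\xi_k\le2^{1-k}\qquad(1\le k\le m).\tag{22}$$

For $k\ge2$, Eq. (16) and $(2n+1)^2\le4a^{\dagger2}a^2+4(2n+1)$ give

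$$\|K_k\|^2\le32k^2\big[\sqrt{x_kx_{k-1}}+(\alpha^2+1)x_{k-1}\big]+32k^4\big[\sqrt{x_{k-1}x_{k-2}}+\alpha^2x_{k-2}\big].$$

Average Eq. (17) over time. Its left side becomes $v_k(\tau)/\tau\ge0$. Apply Eq. (16) and the Cauchy–Schwarz inequality in time, and divide by $2k\alpha^{4k}$. With $s=k/\alpha^2$, the result is

$$\begin{aligned}\kappa'\xi_k^2\le{}&s\Big[\big(2|g|+\tfrac\kappa2+18\kappa_+\big)\xi_k\xi_{k-1}+(2\gamma+32\kappa_+)\xi_{k-1}^2+2\gamma\xi_k\xi_{k-2}\Big]\\&+16s^3\kappa_+\big(\xi_{k-1}\xi_{k-2}+\xi_{k-2}^2\big).\end{aligned}\tag{23}$$

For $k\le m$ we may replace $s$ by $s_0$. For $k=2$ the inequality remains valid if we simultaneously replace $\xi_0$ by $(s/s_0)\xi_0$. By Eq. (21), this quantity is at most $6/(s_0\alpha)\le2$. The induction can therefore start from the bounds 2 and 1 at indices 0 and 1.

Suppose that Eq. (22) first fails at $k$. Then $\xi_{k-1}<2\xi_k$ and $\xi_{k-2}<4\xi_k$, with the rescaled $\xi_0$ when $k=2$. Since $16s_0^2\le1$, Eq. (23) gives

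$$\kappa'\xi_k^2<s_0\big(4|g|+\kappa+16\gamma+188\kappa_+\big)\xi_k^2=\kappa'\xi_k^2.$$

This contradiction proves Eq. (22).

*An almost conserved operator.* Let $r=m-1$ and $c_j=4^{-j}\binom{2j}{j}$, and define

$$B=a\sum_{j=0}^rc_j\Big(-\frac L{\alpha^2}\Big)^j.$$

Because $2jc_j=(2j-1)c_{j-1}$, the derivative telescopes:

$$B'=b\Big(-\frac L{\alpha^2}\Big)^r,\qquad B''=-\frac{2rb}{\alpha^2}\,a\Big(-\frac L{\alpha^2}\Big)^{r-1},\qquad b=(2r+1)c_r\le m.$$

Insert these into Eq. (14), and use $a^2=L+\alpha^2$ in its last term. This gives

$$\overline{|\langle\mathcal GB\rangle|}\le b\Big[|g|\alpha^2\xi_{r+1}+|g|r\xi_r+\frac{4\kappa_++\gamma+\kappa}2\xi_r+\gamma r(\xi_r+\xi_{r-1})\Big].$$

By Eq. (22) and $r\le\alpha^2/4$, the right side is at most $m\alpha^2G\,2^{-m}\le\kappa'\alpha^42^{-m}$. This holds for every averaging window, so

$$|\langle B\rangle_t-\langle B\rangle_0|\le\kappa't\,\alpha^42^{-m}.\tag{24}$$

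Initially $\langle B\rangle_0=\langle a\rangle_0$, because $L\rho(0)=0$. Since $c_j\le1/2$ for $j\ge1$, we also have

$$\overline{|\langle B-a\rangle|}\le\frac12\sum_{j=1}^r\xi_j\le1.$$

Averaging Eq. (24) over $t$ and using $m+1>s_0\alpha^2$ proves Eq. (8).

### Tunneling rates and asymmetry

For $k_BT_e\ll\Delta$ and $0<E\le\Delta$, the square-root edge of $n_s$ contributes to Eq. (4)

$$e^2R_TF(E)\simeq\sqrt{\frac{\pi\Delta k_BT_e}2}\sum_{j\ge1}\frac{(-1)^{j+1}}{\sqrt j}\,e^{j(E-\Delta)/k_BT_e}.$$

Away from the edge, subgap states add $\gamma_D\Delta E/\sqrt{\Delta^2-E^2}$. In our example, these expressions give

$$(W_2,W_1,W_0,W_{-1},W_{-2})\simeq(7.6,\ 0.43,\ 0.020,\ 0.0038,\ 0.0023)\times\frac{R_K}{R_T}\times10^9\ {\rm s^{-1}}.$$

The other inputs are $\epsilon_0\simeq4.0\times10^{-4}$, $\varphi_z^2=1/175$ and $|M(\omega)/M(2\omega)|\simeq4/13$. The reactive part of $Y$ is absorbed in $C_b$, and its dissipative part changes $|M(2\omega)|$ by less than 1%.

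Junction asymmetry adds $E_\Sigma d_J\sin\theta\sin\varphi$ to the potential and moves its minimum to $\varphi\simeq-d_J\tan\theta_0$. The mixed second derivative there is $E_Jd_J/\cos^2\theta_0$. Capacitance asymmetry adds $(\hbar/2e)^2Cd_C\dot\varphi\dot\theta$ to the Lagrangian. At frequency $\omega$, this is equivalent to a potential $-E_Jd_C\varphi\,\delta\theta$. The total linear coupling is

$$\frac{\hbar\omega d}{2\varphi_z}\,\delta\theta\,(a+a^\dagger).$$

For large $\alpha$, the golden rule gives $\Gamma_{\rm pf}\simeq\alpha^2(\omega d/2\varphi_z)^2[S_\theta(\omega)+S_\theta(-\omega)]$. Dividing by $4\alpha^2\lambda^2S_\theta(2\omega)$ gives Eq. (9).

For capacitive coupling, the tunneling operator is $\exp[i\sqrt{\rho_c}(a+a^\dagger)]$ [4]. Its one- and two-photon amplitudes have magnitudes $\sqrt{\rho_c}$ and $\rho_c/2$. Neglecting the island charging energy, this gives Eq. (10).

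With two superconducting electrodes at low temperature, $e^2R_TF(E)=\int_0^En_s(\varepsilon)n_s(E-\varepsilon)\,d\varepsilon$. This equals approximately $\pi\Delta/2$ just above $E=2\Delta$. For $\Delta<E<2\Delta$, keep only the ranges where one argument exceeds $\Delta$, and use $n_s\gtrsim\gamma_D$ for the other. This gives $e^2R_TF(E)\gtrsim2\gamma_D\sqrt{E^2-\Delta^2}$. At the operating point of Ref. [7], $eV/h=82.8$ GHz, we obtain $(W_1+W_{-1})/W_2\gtrsim3.5\times10^{-4}$, which is the value used in the table.
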